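# Shape convergence of conformal tilings by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Stephenson proved that, when a substitution tiling is repeatedly subdivided, the aggregate tiles of the associated conformal tilings converge in shape to the Euclidean tiles. We give a short proof. Their blow-up analysis is replaced by one application of the triangle inequality to the averages of a Beltrami coefficient over tiles.

## 1. Introduction

### Previous work

Bowers and Stephenson [2] observed shape convergence in experiments and asked whether it holds in general. Kenyon and Stephenson [5, Theorem 5.1] proved it under a standing assumption on the orientations of the tiles, recalled in §2. To my knowledge theirs is the only proof in the literature. Section numbers and comparisons below refer to the arXiv version of [5].

They construct uniformly quasiconformal maps from the Euclidean tilings to the conformal ones, and reduce the theorem to showing that a subsequential limit $F$ is conformal. The main part of their proof [5, §6.2] then runs as follows.

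1. Choose a point at which $F$ has a differential $L$.
2. Choose shrinking pairs of tiles near that point, and rescale them so that their diameters stay bounded above and below.
3. Extract a Hausdorff limit of these pairs, related by a similarity $S$.
4. Form a two-parameter family of conformal maps and take two successive limits, using normal families and the Carathéodory kernel theorem.
5. Conclude that $LSL^{-1}$, and hence $L$, is a similarity.

### What is new

We show that no analysis at a point is needed. Let $M$ be the supremum of the absolute values of the averages of the Beltrami coefficient of $F$ over tiles of all levels. The average over a tile is a convex combination of the averages over its subtiles. Two of these differ by a fixed nontrivial rotation, so they partly cancel. Hence
$$M\le\theta M\qquad\text{for some }\theta<1,$$
and $M=0$. For the pinwheel tiling, two of the five subtiles cancel exactly, and the inequality reads $M\le\frac35M$.

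The resulting proof uses a single compactness argument and no rescaling. It does not use pointwise differentiability of $F$, invertibility of its differential, the kernel theorem, or density points. The Tutte embedding in [5] is also removed, by triangulating with diagonals. We obtain the full theorem, under a hypothesis implied by that of [5].

Two ideas are retained from [5]: taking a limit of piecewise affine quasiconformal maps, and conjugating the similarities between tiles by these maps. Both steps are proved here, and no result of [5] is assumed. Invariant Beltrami coefficients are a standard tool in conformal dynamics, going back to Sullivan (see [7]). Cancellation between rotated subtiles also underlies the theorems of Radin [8] and Frettlöh [3] on equidistribution of tile orientations. We do not use those theorems.

## 2. Statement

### Substitution tilings

Fix finitely many *prototiles*. Each is a closed simple polygon, possibly carrying a label. Corners of angle $\pi$ are allowed. A *tile of type* $P$ is a polygon $s=h_s(P)$ together with a specified orientation-preserving similarity $h_s$. As in [5], where $h_s$ is specified by a base edge, mirror images count as different types.

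A *subdivision rule* $\tau$ cuts each prototile into finitely many tiles. It acts on a tile $s$ of type $P$ through $h_s$: each $r\in\tau P$ gives a tile of $\tau s$, with similarity $h_s\circ h_r$.

Let $T$ be a locally finite tiling of $\mathbb C$ by such tiles, and put $T_n=\tau^nT$. As in [5], distinct tiles of $T_n$ meet only in common corners and full edges. We discard any prototile that occurs in no $T_n$.

### Conformal tilings

For each prototile $P$, let $R_P$ be the regular polygon with unit sides and the same number of corners, matched with those of $P$ in counterclockwise order. Replace each tile of $T_n$ of type $P$ by a copy of $R_P$, and glue corresponding edges isometrically. The resulting topological plane $A_n$ is a Riemann surface. Its charts are the orientation-preserving local isometries, together with power maps at the vertices.

Let $\phi_n$ be a conformal map of $A_n$ onto $\mathbb C$ or the unit disc. The images of the polygons form the *conformal tiling* $\mathcal T_n$. For $t\in T$, the *aggregate tile* $t^{\langle n\rangle}$ is the union of the tiles of $\mathcal T_n$ that correspond to the tiles of $\tau^nt$. It *converges in shape* to $t$ if suitable similar copies of $t^{\langle n\rangle}$ converge to $t$ in the Hausdorff metric.

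### The hypothesis

Two tiles $p,q$ of the same type determine a similarity
$$S=h_q\circ h_p^{-1},\qquad S(z)=az+b.$$
Call the pair *skew* if its multiplier $a$ is not real. Applying a similarity to both tiles preserves this property. Our hypothesis is:

> **(H)** For every prototile $P$ there is an $m_P$ such that $\tau^{m_P}P$ contains a skew pair.

The Standing Assumption of [5, §4] requires a skew pair of congruent tiles such that every open disc contains a similar copy of this pair, formed by two tiles of some $T_n$. This implies (H). Indeed, take a tile $s\in T_j$ of type $P$ and a disc inside $s$. The pair in that disc belongs to $\tau^{n-j}s$ for some $n>j$, and $h_s^{-1}$ carries it to a skew pair in $\tau^{n-j}P$.

The following statement therefore contains [5, Theorem 5.1].

**Theorem.** *Assume* (H). *Then each $\mathcal T_n$ tiles $\mathbb C$. After normalizing each $\mathcal T_n$ by a similarity, there are homeomorphisms $F_n:\mathbb C\to\mathbb C$, carrying each tile of $T_n$ onto the corresponding tile of $\mathcal T_n$, such that $F_n\to\mathrm{id}$ locally uniformly. In particular, for every $t\in T$, the aggregate tile $t^{\langle n\rangle}=F_n(t)$ converges in shape to $t$.*

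### Background

An orientation-preserving homeomorphism $f$ between plane domains is *$K$-quasiconformal* if its weak derivatives lie in $L^2_{\rm loc}$ and satisfy $|f_{\bar z}|\le\frac{K-1}{K+1}|f_z|$ almost everywhere. We use the following textbook facts [1, 6], which the proof in [5] also relies on.

- **(Q1)** A homeomorphism that is $K$-quasiconformal off a locally finite union of line segments is $K$-quasiconformal.
- **(Q2)** There is no quasiconformal map of $\mathbb C$ onto the disc.
- **(Q3)** Every sequence of $K$-quasiconformal homeomorphisms of $\mathbb C$ fixing $0$ and $1$ has a subsequence converging locally uniformly to another such map. The inverses then converge locally uniformly to its inverse.
- **(Q4)** (Weyl's lemma.) A quasiconformal map with $f_{\bar z}=0$ almost everywhere is holomorphic.

## 3. Proof

### Step 1. The maps $F_n$

Triangulate each prototile $P$ by non-crossing diagonals joining its corners. Corners of angle $\pi$ cause no difficulty: ignore them at first, then insert them one at a time, joining each to the opposite vertex of the triangle on whose side it lies. The polygon $R_P$ is convex and has no three collinear corners, so the same diagonals triangulate it. Mapping corresponding triangles affinely gives an orientation-preserving homeomorphism $g_P:P\to R_P$.

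On each tile $s\in T_n$ of type $P$, use the map $g_P\circ h_s^{-1}$. These maps are affine on edges, so they fit together to form a homeomorphism $g_n:\mathbb C\to A_n$. Put
$$F_n=\phi_n\circ g_n .$$
This carries the tiles of $T_n$ onto those of $\mathcal T_n$.

Inside each triangle, $F_n$ is one of a fixed finite list of affine maps, composed on both sides with conformal maps. By (Q1), $F_n$ is $K$-quasiconformal with $K$ independent of $n$. By (Q2), its image is $\mathbb C$. Normalize $\phi_n$ so that $F_n$ fixes $0$ and $1$.

By (Q3), it suffices to show that every subsequential limit $F$ of $(F_n)$ is the identity. Fix such an $F$. Let $\mu=F_{\bar z}/F_z$, with $\mu=0$ where $F_z=0$. Then $|\mu|\le1$ and $F_{\bar z}=\mu F_z$ almost everywhere. For a tile $s$ of area $|s|$, write
$$\mu_s=\frac1{|s|}\int_s\mu .$$

### Step 2. Rotating a tile rotates its average

We claim that if $p,q\in T_j$ have the same type, and $S(z)=az+b$ is the similarity between them, then
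$$\mu_q=\frac a{\bar a}\,\mu_p. \tag{1}$$

Let $n\ge j$. The map $S$ carries each tile $r$ of $T_n$ in $p$ to a tile of $T_n$ in $q$ of the same type, and $h_{S(r)}=S\circ h_r$. So on each polygon of $g_n(p)$, the map $g_n\circ S\circ g_n^{-1}$ is the identity between two copies of the same regular polygon. On $g_n(\operatorname{int}p)$ it is therefore an orientation-preserving local isometry away from the vertices, and it is continuous at the vertices. Hence it is conformal there. Thus
$$\Phi_n=F_n\circ S\circ F_n^{-1}\quad\text{is holomorphic on }F_n(\operatorname{int}p).$$

Along our subsequence, $\Phi_n\to\Phi=F\circ S\circ F^{-1}$ locally uniformly on $\mathbb C$. Since $F_n^{-1}\to F^{-1}$, each compact subset of $F(\operatorname{int}p)$ eventually lies in $F_n(\operatorname{int}p)$. So $\Phi$ is holomorphic on $F(\operatorname{int}p)$. It is injective, so $\Phi'\ne0$ there.

Now take weak derivatives of $F\circ S=\Phi\circ F$ on $\operatorname{int}p$. The chain rule applies because $S$ is affine and $\Phi$ is smooth, and it gives
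$$a\,(F_z\circ S)=(\Phi'\circ F)\,F_z,\qquad \bar a\,(F_{\bar z}\circ S)=(\Phi'\circ F)\,F_{\bar z}.$$
Hence $\mu\circ S=(a/\bar a)\,\mu$ almost everywhere on $p$. Averaging over $p$ proves (1).

### Step 3. All averages vanish

Put
$$M=\sup\{\,|\mu_s| : s\in T_j,\ j\ge0\,\}\le1 .$$
For each prototile $P$, fix a skew pair in $\tau^{m_P}P$. Let $a$ be its multiplier, and let $\alpha,\beta>0$ be the fractions of the area of $P$ occupied by its two tiles. Since $a$ is not real, $\omega=a/\bar a$ satisfies $|\omega|=1$ and $\omega\ne1$. The strict triangle inequality gives
$$\theta_P:=|\alpha+\beta\omega|+(1-\alpha-\beta)<1 .$$

Let $s\in T_j$ have type $P$. Then $h_s$ carries the chosen pair to a pair $p,q\in T_{j+m_P}$ inside $s$, with the same $a,\alpha,\beta$. Let $r$ run over the other tiles of $\tau^{m_P}s$. By (1),
$$|\mu_s|=\Big|(\alpha+\beta\omega)\,\mu_p+\sum_r\frac{|r|}{|s|}\,\mu_r\Big|\le\theta_PM .$$
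There are finitely many prototiles, so $M\le\theta M$ with $\theta=\max_P\theta_P<1$. Therefore $M=0$.

### Step 4. Conclusion

Let $m=\max_Pm_P$. By (H), $\tau^m$ cuts every prototile into at least two tiles. So there is a constant $\rho<1$ such that, for every tile $s$, each tile of $\tau^ms$ has area at most $\rho|s|$. There are only finitely many shapes, so for each $t\in T$ the largest diameter of a tile of $\tau^nt$ tends to $0$.

Every continuous function $\psi$ on $t$ is therefore, off a null set, a uniform limit of functions constant on the tiles of $\tau^nt$. By Step 3, $\int_t\psi\mu=0$. Hence $\mu=0$ almost everywhere on each $t\in T$, and so on $\mathbb C$.

By (Q4), $F$ is holomorphic. It is a homeomorphism of $\mathbb C$ fixing $0$ and $1$, so it is the identity. Thus $F_n\to\mathrm{id}$ locally uniformly. Finally, the Hausdorff distance between $t^{\langle n\rangle}=F_n(t)$ and $t$ is at most $\max_{z\in t}|F_n(z)-z|$, which tends to $0$. $\qquad\blacksquare$

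## 4. Remarks

**1. For primitive rules, one skew pair suffices.** The abstract of the journal version of [5] words the hypothesis as the existence somewhere of a non-real similarity mapping one tile to another. Consider the usual setting in which $\tau$ is primitive and every finite patch of $T$ has a copy in an iterated subdivision of a prototile. Then one skew pair in one $T_j$ implies (H). Indeed, the pair has a copy in some $\tau^kP_0$, and a tile of type $P_0$ occurs in an iterated subdivision of every prototile.

**2. Hypothesis (H) cannot simply be dropped.** Let $T$ be the grid of $\sqrt2\times1$ rectangles, and let $\tau$ cut a rectangle into two similar halves. Each $T_n$ is a rectangular grid with no skew pair, and each $\mathcal T_n$ is a square grid. The aggregate tiles are alternately squares and $2:1$ rectangles, so they do not converge in shape. Here every tile is turned through a right angle relative to its parent. It therefore matters that the two tiles in (H) belong to the same level.

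**3. The averaging must follow the limit.** Weak convergence of Beltrami coefficients to $0$ does not in general force the normalized maps to converge to the identity [4, Appendix A]. The proof avoids this difficulty by averaging the coefficient of $F$ itself. The symmetry needed for (1) survives the limit because a locally uniform limit of holomorphic maps is holomorphic.
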